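# Nehari's Univalence Criterion in the Unit Ball of $\mathbb C^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally biholomorphic mapping of the unit ball of $\mathbb C^n$, $n\ge2$, is shown to be univalent if its Schwarzian tensor has norm at most $1$ in the invariant metric of holomorphic curvature $-4$. The constant is best possible in every dimension, which settles a problem of Hernández. The proof rests on a two-point distortion inequality for curves, applied to the preimages of complex lines. We also obtain a quantitative form of the criterion, a geometric description of the mappings to which it applies, and the sharp bound for the Schwarzian of a convex mapping in dimension two.

## §1. Introduction.

The Schwarzian derivative $\mathcal Sf=(f''/f')'-\frac12(f''/f')^2$ measures the deviation of an analytic function from a Möbius transformation. When that deviation is small enough, the function is univalent. The following precise statement is due to Nehari [18], and Hille [13] showed that its constant cannot be increased.

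**Theorem A.** *If $f$ is analytic and locally univalent in the unit disk and $(1-|z|^2)^2|\mathcal Sf(z)|\le2$ there, then $f$ is univalent.*

Our aim is to prove the corresponding sharp theorem in the unit ball $\mathbb B$ of $\mathbb C^n$. Throughout the paper $n\ge2$, and $\langle u,v\rangle=\sum u_j\overline{v_j}$. The ball carries the Hermitian metric
$$
(u,v)_z=\frac{\langle u,v\rangle}{1-|z|^2}+\frac{\langle u,z\rangle\langle z,v\rangle}{(1-|z|^2)^2},\qquad \|v\|_z^2=(v,v)_z, \tag{1}
$$
with distance function $d$. This metric is complete and invariant under the automorphisms of $\mathbb B$, and $\tanh d(0,z)=|z|$. Its holomorphic curvature is $-4$, and its sectional curvatures lie in $[-4,-1]$. The geodesic joining two points lies in the complex line through them. See [9] and [21] for these facts.

For a locally biholomorphic mapping $F:\mathbb B\to\mathbb C^n$, put
$$
P_F(z)(u,v)=DF(z)^{-1}D^2F(z)(u,v),\qquad \tau(u)=\operatorname{trace}P_F(z)(u,\cdot).
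$$
The *Schwarzian tensor*, whose components were introduced by Oda [19], is the trace-free part
$$
S_F(z)(u,v)=P_F(z)(u,v)-\frac{\tau(u)v+\tau(v)u}{n+1}.
$$
It vanishes for Möbius (linear fractional) transformations $T$, among them the automorphisms of the ball. For such $T$ the chain rule reads
$$
DT(z)\,S_{F\circ T}(z)(v,v)=S_F(Tz)\bigl(DT(z)v,DT(z)v\bigr). \tag{2}
$$
Following Hernández [10], we define
$$
\|S_F\|=\sup\{\|S_F(z)(v,v)\|_z:\ z\in\mathbb B,\ \|v\|_z=1\}.
$$
Lengths in the Bergman metric are $\sqrt{n+1}$ times those given by (1). The norm of $S_F$ in the Bergman metric is therefore $\|S_F\|/\sqrt{n+1}$.

Univalence criteria involving Schwarzian tensors were found by Molzon and Mortensen [16] and by Hernández [11]. Chuaqui and Hernández [6] constructed an extension of Ahlfors–Weill type for a class of mappings with small Schwarzian, and linear convexity already plays a role in their work. The sharp counterpart of Theorem A has remained unknown. In his recent survey, Hernández [12, Problem 3] asks for the largest number $\alpha_0(n)$ such that a Schwarzian of norm at most $\alpha_0(n)$ forces univalence. We will show that this number is $1$ for the metric (1). In the Bergman normalization the answer is
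$$
\alpha_0(n)=\frac1{\sqrt{n+1}}.
$$
Problem 5 of [12] asks for the supremum of the Schwarzian norm over the convex mappings, and we will find it for $n=2$.

The method comes from a paper of Chuaqui, Duren, and Osgood [5], which carries a two-point distortion theorem of Chuaqui and Pommerenke [7] over to harmonic mappings. For a curve $\varphi$ in Euclidean space, they observe that a bound on Ahlfors' Schwarzian gives a linear differential inequality for
$$
y(t)=\frac{|\varphi(t)-\varphi(t_0)|}{\{|\varphi'(t)|\,|\varphi'(t_0)|\}^{1/2}}. \tag{3}
$$
Sturm comparison then bounds $y$ from below, and the result is applied to the images of hyperbolic geodesics.

We use the same device on the other side of the mapping, for curves lying in the *preimages* of complex lines. The curvature of these preimages is controlled by $S_F$ alone, with no derivatives of $S_F$, and this is why no constant is lost. The possibility of a geometric proof of univalence by way of preimages is also raised in [12, §9].

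## §2. Distortion of curves in the ball.

For a curve of unit hyperbolic speed in the Poincaré model of real hyperbolic space, the quotient (3) equals $2\sinh(r/2)$, where $r$ is the distance between the two points. In that form it makes sense in $\mathbb B$ as well. Lengths, angles, and curvatures in this section refer to the real part of (1).

**Theorem 1.** *Let $\varphi:[0,\ell]\to\mathbb B$ be a curve of class $C^2$, parametrized by arclength, with geodesic curvature at most $k\le1$. Put $r(t)=d(\varphi(0),\varphi(t))$ and $\beta=\sqrt{1-k^2}$. Then for $0<t\le\ell$:*

(a) *$2\sinh(r/2)\ge(2/\beta)\sinh(\beta t/2)\ge t$, where the middle term means $t$ if $\beta=0$.*

(b) *The angle $\alpha$ between $\varphi'(t)$ and the gradient of $d(\varphi(0),\cdot)$ is acute, and $\sin\alpha\le k\tanh(r/2)$.*

Chord estimates like (a) are known in comparison geometry; see Alexander and Bishop [1]. The relevance of the curvature bound $1$ to univalence in the disk was discovered by Epstein [8]. We give a proof by the method of [5], which yields both parts at once.

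*Proof of Theorem 1.* Let $y=2\sinh(r/2)$, and work at first on the largest interval with left endpoint $0$ on which $r>0$. There $r'=\cos\alpha$. Since the sectional curvatures are at most $-1$, the Hessian of the distance function is at least $\coth r$ in directions orthogonal to its gradient. The curvature vector of $\varphi$ is orthogonal to $\varphi'$, so its component along that gradient is at most $k\sin\alpha$ in modulus. Hence
$$
r''\ge\coth r\,\sin^2\alpha-k\sin\alpha .
$$
Write $s=\sinh(r/2)$ and $c=\cosh(r/2)$, so that $y'=c\cos\alpha$ and $c\coth r=(c^2+s^2)/2s$. Then
$$
y''=\frac s2\cos^2\alpha+c\,r''\ \ge\ \frac s2+\frac{c^2\sin^2\alpha}{2s}-kc\sin\alpha
=\frac{(c\sin\alpha-ks)^2}{2s}+\frac{\beta^2s}{2}.
$$
Consequently
$$
y''\ge\tfrac14\beta^2y,\qquad y(0)=0,\qquad y'(0+)=1. \tag{4}
$$
In particular $y'\ge1$. Thus $r$ cannot return to zero, and $\alpha$ is acute.

Let $u$ solve $u''=\frac14\beta^2u$ with the same initial values. By (4), $y'u-yu'$ is nondecreasing, hence nonnegative. Therefore $y/u$ is nondecreasing, with initial limit $1$, which proves (a).

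It also follows from (4) that $(y')^2-\frac14\beta^2y^2$ is nondecreasing. This gives $c^2\cos^2\alpha\ge1+\beta^2s^2$, or $c^2\sin^2\alpha\le k^2s^2$, which proves (b). ∎

## §3. Univalence of holomorphic mappings.

Only part of the Schwarzian will be needed. Let $S_F(z)(v,v)^\perp$ be the component of $S_F(z)(v,v)$ orthogonal to $\mathbb Cv$ in the metric (1), and put
$$
N_F(z)=\max_{\|v\|_z=1}\|S_F(z)(v,v)^\perp\|_z,\qquad N(F)=\sup_{z\in\mathbb B}N_F(z).
$$
Then $N(F)\le\|S_F\|$. Since $S_F(z)(v,v)-P_F(z)(v,v)$ is a multiple of $v$, one may replace $S_F$ by $P_F$ in this definition. By (2), $N_{F\circ T}=N_F\circ T$ for every automorphism $T$ of the ball.

Recall that a domain in $\mathbb C^n$ is *$\mathbb C$-convex* if each of its nonempty intersections with a complex line is connected and simply connected. Our main result is the following.

**Theorem 2.** *Let $F:\mathbb B\to\mathbb C^n$ be locally biholomorphic, $n\ge2$. If $\|S_F\|\le1$, or more generally if $N(F)\le1$, then $F$ is univalent and $F(\mathbb B)$ is $\mathbb C$-convex. For every $a>1$ there is a locally biholomorphic mapping of infinite valence with $\|S_F\|=a$.*

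We first treat the examples. Write $z=(z_1,z')$. For $f$ locally univalent in the disk, consider its Roper–Suffridge extension [20],
$$
F(z)=\bigl(f(z_1),\ \sqrt{f'(z_1)}\,z'\bigr).
$$
Differentiation gives
$$
P_F(z)(v,v)=\frac{f''(z_1)}{f'(z_1)}\,v_1v+\tfrac12\mathcal Sf(z_1)\,v_1^2\,(0,z').
$$
The first term is pure trace and the second is trace-free, so the second is $S_F(z)(v,v)$. From (1) we find
$$
\max_{\|v\|_z=1}|v_1|^2=(1-|z|^2)(1-|z_1|^2),\qquad
\|(0,z')\|_z=\frac{|z'|\sqrt{1-|z_1|^2}}{1-|z|^2}.
$$
Taking the supremum over $|z'|^2<1-|z_1|^2$, we obtain
$$
\|S_F\|=\tfrac12\sup_{|z_1|<1}(1-|z_1|^2)^2|\mathcal Sf(z_1)|. \tag{5}
$$
Since $F(z_1,0)=(f(z_1),0)$, Theorem 2 contains Theorem A.

Hille's function $f(z)=\bigl((1+z)/(1-z)\bigr)^{i\varepsilon}$, $\varepsilon>0$, takes the value $1$ infinitely often and has $\mathcal Sf(z)=2(1+\varepsilon^2)(1-z^2)^{-2}$. By (5), its extension has $\|S_F\|=1+\varepsilon^2$. This proves the last assertion of Theorem 2.

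For the remaining assertions we need a definition. If $L$ is a complex affine line, then $F^{-1}(L)$ is a closed nonsingular complex curve in $\mathbb B$, possibly empty. Its connected components will be called the *leaves over $L$*. Exactly one leaf passes through a given point in a given complex direction. Each leaf is closed in $\mathbb B$, hence complete in the induced metric. Any two of its points are therefore joined by a geodesic of the leaf.

**Lemma.** *The second fundamental form of a leaf at $z$ is $\mathrm{II}(v,v)=-S_F(z)(v,v)^\perp$. In particular, a geodesic of a leaf has curvature at most $N(F)$ as a curve in $\mathbb B$.*

*Proof.* An automorphism $T$ carries the leaves of $F\circ T$ isometrically onto those of $F$, so by (2) we may take $z=0$. The Christoffel symbols of (1) vanish there. Using the local inverse of $F$, put
$$
g(t)=F^{-1}\bigl(F(0)+tDF(0)v\bigr).
$$
This curve lies in the leaf, with $g'(0)=v$ and $g''(0)=-P_F(0)(v,v)$. The vector $\mathrm{II}(v,v)$ is the component of $g''(0)$ normal to $\mathbb Cv$. ∎

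The continuity argument in the next proof is modeled on the classical proof that a smoothly bounded, locally linearly convex domain has connected line sections. That result goes back to Behnke and Peschl and to Yuzhakov and Krivokolesko; see [2, Chapter 2] or [14, §4.6]. Here $F$ is not yet known to be injective and has no boundary regularity, and Theorem 1 supplies the missing compactness.

*Proof of Theorem 2.* Suppose $N(F)\le1$. By the lemma, Theorem 1 applies to every geodesic of every leaf.

Fix $p\in\mathbb B$, and translate so that $F(p)=0$. The set $Z=F^{-1}(0)$ is closed and discrete, so $U=\mathbb B\setminus Z$ is connected. Each $z\in U$ lies on a unique leaf $\Sigma_z$ over the line $\mathbb CF(z)$. We claim that
$$
p\in\Sigma_z\qquad\text{for every } z\in U. \tag{6}
$$
Let $E$ be the set of points of $U$ with this property. It contains a punctured neighborhood of $p$, so it suffices to show that $E$ is open and closed in $U$.

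To see that $E$ is open, let $z\in E$ and choose a path $\gamma:[0,1]\to\Sigma_z$ from $p$ to $z$. By compactness there are $\varepsilon,\delta>0$ such that, for every $t$, the mapping $F$ is injective on the Euclidean ball $B(\gamma(t),2\varepsilon)$ and
$$
F\bigl(B(\gamma(t),\varepsilon)\bigr)\supset B\bigl(F(\gamma(t)),\delta\bigr).
$$
Every path within $\delta$ of $F\circ\gamma$ then has a unique continuous lift within $\varepsilon$ of $\gamma$. If $w$ is close enough to $z$, there is a linear map $A$ with $AF(z)=F(w)$, so near the identity that $A\circ F\circ\gamma$ is within $\delta$ of $F\circ\gamma$. This path lies in $\mathbb CF(w)$. By local injectivity its lift begins at $p$ and ends at $w$. Hence $w\in E$.

To see that $E$ is closed, let $z_j\in E$ and $z_j\to z\in U$. Join $p$ to $z_j$ by a geodesic $\gamma_j$ of $\Sigma_{z_j}$, parametrized on $[0,1]$ with constant speed. By Theorem 1(a), its length is at most $2\sinh\bigl(d(p,z_j)/2\bigr)$. These lengths are bounded, so the paths are equicontinuous and remain in a compact subset of $\mathbb B$. A subsequence converges uniformly to a path $\gamma$ from $p$ to $z$. Since $F(z_j)\to F(z)\ne0$, the path $F\circ\gamma$ lies in $\mathbb CF(z)$. Hence $z\in E$, and (6) is proved.

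Now suppose that $Z$ contains a point $q\ne p$. Because $n\ge2$, there is a complex direction at $q$ orthogonal to the gradient of $d(p,\cdot)$. Let $\Sigma$ be the leaf through $q$ in that direction. It lies over a line through $F(q)=0$ and contains points of $U$, so it contains $p$, by (6). A geodesic of $\Sigma$ from $p$ to $q$ then arrives at $q$ with $\alpha=\pi/2$. This contradicts Theorem 1(b). Thus $Z=\{p\}$, and since $p$ was arbitrary, $F$ is univalent.

Finally, (6) shows that any two points of $F^{-1}(L)$ lie on the same leaf over $L$, so $L\cap F(\mathbb B)$ is connected. A complete surface that is not simply connected contains a nonconstant geodesic loop, and Theorem 1(a) excludes such loops in a leaf. Hence $L\cap F(\mathbb B)$ is simply connected. ∎

## §4. Distortion of holomorphic mappings.

To put Theorem 2 in quantitative form, we pull the chord from $F(z)$ to $F(w)$ back to the tangent space at $z$:
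$$
X_F(z,w)=DF(z)^{-1}\bigl(F(w)-F(z)\bigr).
$$
When this vector is not zero, let $\vartheta_F(z,w)\in[0,\pi/2]$ be the angle between the complex lines spanned by $X_F(z,w)$ and $w-z$. Thus
$$
\cos\vartheta_F(z,w)=\frac{|(X_F(z,w),\,w-z)_z|}{\|X_F(z,w)\|_z\,\|w-z\|_z}.
$$
For a Möbius transformation this angle is always zero.

**Theorem 3.** *Let $F:\mathbb B\to\mathbb C^n$ be locally biholomorphic, with $N(F)\le k\le1$. Then for all distinct $z,w\in\mathbb B$,*
$$
\text{(a)}\quad \sin\vartheta_F(z,w)\le k\tanh\frac{d(z,w)}2,
\qquad\qquad
\text{(b)}\quad \|X_F(z,w)\|_z\ge\frac{1-e^{-4d(z,w)}}{4\sqrt{1+k^2/2}} .
$$
*Conversely, a locally biholomorphic mapping that satisfies* (a) *for each $z$ and all $w$ near $z$ has $N(F)\le k$.*

If $F(0)=0$ and $DF(0)=I$, part (b) gives
$$
|F(w)|\ge\sqrt{\frac23}\,\frac{|w|}{(1+|w|)^2}.
$$
The image therefore contains the ball of radius $1/(2\sqrt6)$ about the origin, whatever the dimension. We do not claim that (b) is sharp.

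*Proof of Theorem 3.* Let $L$ be the line through $F(z)$ and $F(w)$, and write $X=X_F(z,w)$. By Theorem 2, $\Sigma=F^{-1}(L)$ is a single leaf. Its tangent line at $z$ is $\mathbb CX$.

Apply Theorem 1(b) to a geodesic of $\Sigma$ from $w$ to $z$. Its final velocity lies in $\mathbb CX$, and the gradient of $d(w,\cdot)$ at $z$ lies in $\mathbb C(w-z)$. Hence $\vartheta_F(z,w)\le\alpha<\pi/2$, and (a) follows.

For (b), put $u=X/\|X\|_z$ and parametrize $\Sigma$ by
$$
g(t)=F^{-1}\bigl(F(z)+tDF(z)u\bigr),\qquad t\in D.
$$
The domain $D\subset\mathbb C$ is simply connected, and $D\neq\mathbb C$ because $g$ is bounded. Also $g(0)=z$ and $g(t_1)=w$, where $t_1=\|X\|_z$.

The induced metric $\mu(t)|dt|=\|g'(t)\|_{g(t)}|dt|$ is complete, and $\mu(0)=1$. By the Gauss equation and the lemma, its curvature is
$$
-4-2\|\mathrm{II}(e,e)\|^2\ge-4-2k^2,
$$
where $e$ is a unit tangent vector. Let $\lambda|dt|$ be the Poincaré metric of $D$ with curvature $-4$. The Schwarz lemma of Yau [22] says that a complete conformal metric $\mu$ with curvature at least $-4b^2$ satisfies $\lambda\le b\mu$. Thus $\lambda(0)\le\sqrt{1+k^2/2}$.

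Koebe's growth theorem, applied to a Riemann map of $D$ that fixes $0$, gives
$$
t_1\lambda(0)\ge\tfrac14\bigl(1-e^{-4d_D(0,t_1)}\bigr),
$$
where $d_D$ is the distance defined by $\lambda$. The Schwarz–Pick lemma for $g$ gives $d_D(0,t_1)\ge d(z,w)$. Together these inequalities prove (b).

For the converse we may take $z=0$, since automorphisms preserve complex lines and the metric. If $|v|=1$ and $t>0$ is small, then
$$
X_F(0,tv)=tv+\tfrac12t^2P_F(0)(v,v)+O(t^3).
$$
Hence $\sin\vartheta_F(0,tv)=\frac t2|S_F(0)(v,v)^\perp|+O(t^2)$. The right-hand side of (a) is $kt/2+O(t^3)$, so $N_F(0)\le k$. ∎

When $k=1$, the bound (a) is attained at every distance. Consider the mapping
$$
F_0(z)=\left(\frac{z_1}{1-z_1}-\frac{z_2^2}{2(1-z_1)^2},\ \frac{z'}{1-z_1}\right), \tag{7}
$$
which is of a type studied by Muir and Suffridge [17]. In the Möbius coordinates $x=z/(1-z_1)$, the ball becomes the domain $h=1+2\operatorname{Re}x_1-|x'|^2>0$, with metric
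$$
\|u\|^2=\frac{|u'|^2}{h}+\frac{|u_1-\langle u',x'\rangle|^2}{h^2}.
$$
The mapping becomes $(x_1-\frac12x_2^2,\,x')$, whose Schwarzian is $-u_2^2e_1$. Since $\|e_1\|=1/h$ and $\max_{\|u\|=1}|u_2|^2=h$, we have $\|S_{F_0}\|=1$.

Now let $w=(t,\sqrt{2t(1-t)},0,\dots,0)$ with $0<t<1$. Then $1-|w|^2=(1-t)^2$, and $X_{F_0}(0,w)=F_0(w)$ is a multiple of $e_2$. Therefore
$$
\sin\vartheta_{F_0}(0,w)=\frac t{|w|}=\frac{1-\sqrt{1-|w|^2}}{|w|}=\tanh\frac{d(0,w)}2 .
$$
In view of Theorem 3(a), this also shows that $N(F_0)=1$.

## §5. The criterion in the Euclidean metric.

Although $N(F)$ was defined through the invariant metric, it has a simple Euclidean expression. That expression leads to a converse of Theorem 2.

**Theorem 4.** *Let $F:\mathbb B\to\mathbb C^n$ be locally biholomorphic. Then*
$$
N(F)=\sup\bigl\{|\langle DF(z)^{-1}D^2F(z)(v,v),\,z\rangle|:\ z\in\mathbb B,\ |v|=1,\ \langle v,z\rangle=0\bigr\}. \tag{8}
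$$
*Moreover, $N(F)\le1$ if and only if $F$ is univalent and $F(\rho\mathbb B)$ is $\mathbb C$-convex for every $\rho\in(0,1]$.*

As an illustration, take $F(z)=(f(z_1),z')$. The quantity in (8) is then $|v_1|^2|z_1f''(z_1)/f'(z_1)|$, and $|v_1|^2\le1-|z_1|^2$. Theorem 2 therefore shows that $f$ is univalent if
$$
(1-|z_1|^2)\,|z_1f''(z_1)/f'(z_1)|\le1.
$$
This is Becker's criterion [4]. The criteria of Nehari and Becker are thus special cases of one theorem in the ball.

*Proof of Theorem 4.* Let $M(F)$ denote the right-hand side of (8). Since $\langle v,z\rangle=0$, we may use either $P_F$ or $S_F$ in it.

Suppose $z\ne0$, $|v|=1$, and $\langle v,z\rangle=0$. Then $(v,z)_z=0$ and $\|v\|_z^2=(1-|z|^2)^{-1}$. In the metric (1), the projection of a vector $u$ onto $\mathbb Cz$ has length $|\langle u,z\rangle|/\bigl(|z|(1-|z|^2)\bigr)$. Taking $u=S_F(z)(v,v)$, we get
$$
|\langle S_F(z)(v,v),z\rangle|\le|z|\,N_F(z).
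$$
Thus $M(F)\le N(F)$.

For the reverse inequality, first let $G$ be locally biholomorphic near the closed ball, and put
$$
m(G)=\max\{|\langle S_G(\zeta)(v,v),\zeta\rangle|:\ |\zeta|=|v|=1,\ \langle v,\zeta\rangle=0\}.
$$
For each such pair $\zeta,v$, the analytic function $t\mapsto\langle S_G(t\zeta)(v,v),\zeta\rangle$ is bounded by $m(G)$ on the unit circle. By the maximum principle, $N_G(0)\le m(G)$.

An automorphism $T$ of the ball satisfies an identity
$$
1-\langle Tz,Tw\rangle=j(z)\overline{j(w)}\,(1-\langle z,w\rangle),
$$
with $j$ analytic and nonvanishing near the closed ball [21, §2.2]. Differentiating at $z=w=\zeta$, where $|\zeta|=1$, we obtain
$$
\langle DT(\zeta)u,T\zeta\rangle=|j(\zeta)|^2\langle u,\zeta\rangle,\qquad |DT(\zeta)v|^2=|j(\zeta)|^2|v|^2
$$
for every $u$ and for every $v$ orthogonal to $\zeta$. Together with (2), these relations show that $m(G\circ T)=m(G)$. Hence
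$$
N_G(T(0))=N_{G\circ T}(0)\le m(G),
$$
and so $N(G)\le m(G)$.

Apply this to $F_\rho(z)=F(\rho z)$ for $0<\rho<1$. Since $P_{F_\rho}(z)=\rho P_F(\rho z)$, we find
$$
N(F_\rho)\le m(F_\rho)\le M(F). \tag{9}
$$
At each fixed $z$ we have $N_{F_\rho}(z)\to N_F(z)$ as $\rho\to1$. This proves (8).

If $N(F)\le1$, then (9) shows that Theorem 2 applies to $F$ and to every $F_\rho$. So $F$ is univalent and all the domains $F(\rho\mathbb B)$ are $\mathbb C$-convex.

For the converse we use the fact that a $\mathbb C$-convex domain is linearly convex: through each point of its complement passes a complex hyperplane that misses the domain ([2, §2.3], [14, §4.6]). Let $z\ne0$ and $\rho=|z|$. The domain $F(\rho\mathbb B)$ has smooth boundary, so at $F(z)$ this hyperplane must be the complex tangent hyperplane. If $|v|=1$ and $\langle v,z\rangle=0$, it follows that $g(t)=F^{-1}\bigl(F(z)+tDF(z)v\bigr)$ satisfies $|g(t)|\ge|z|$ for small complex $t$. But
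$$
|g(t)|^2=|z|^2+|t|^2-\operatorname{Re}\bigl\{t^2\langle P_F(z)(v,v),z\rangle\bigr\}+O(|t|^3).
$$
The argument of $t$ is arbitrary, so $|\langle P_F(z)(v,v),z\rangle|\le1$. By (8), $N(F)\le1$. ∎

The condition $M(F)\le1$ is the restriction to complex tangential directions of Kikuchi's convexity condition [15]. This suggests an application to convex mappings, that is, univalent mappings of $\mathbb B$ onto convex domains.

**Corollary.** *Every convex mapping of $\mathbb B$ satisfies $N(F)\le1$. If $n=2$, then $\|S_F\|=N(F)$ for every locally biholomorphic $F$, so every convex mapping satisfies $\|S_F\|\le1$. Both bounds are sharp.*

*Proof.* Let $F$ be convex, let $|z|,|w|<\sigma<\rho\le1$, and let $0\le s\le1$. The mapping
$$
t\mapsto F^{-1}\bigl((1-s)F(tz/\sigma)+sF(tw/\sigma)\bigr)
$$
sends the unit disk into $\mathbb B$ and sends $0$ to $0$. By the Schwarz lemma, its value at $t=\sigma$ has norm at most $\sigma$. Thus $F(\rho\mathbb B)$ is convex, and Theorem 4 gives $N(F)\le1$.

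Now let $n=2$. By (2), it is enough to compare the two norms at the origin. Write $S=S_F(0)$ and
$$
Q(u,v,w)=\det\bigl(S(u,v),w\bigr).
$$
Because $S(u,\cdot)$ has trace zero, $\det(S(u,v),w)+\det(v,S(u,w))=0$. Hence $Q$ is a symmetric trilinear form. For unit vectors $v$,
$$
|Q(v,v,v)|=|S(v,v)^\perp|,\qquad \max_{|w|=1}|Q(v,v,w)|=|S(v,v)|.
$$
By a theorem of Banach [3], the norm of a symmetric multilinear form on a Hilbert space equals the supremum of its modulus at the points $(v,\dots,v)$ with $|v|=1$. Therefore $\max_{|v|=1}|S(v,v)|=N_F(0)$.

For sharpness, the mapping (7) has $N(F_0)=\|S_{F_0}\|=1$, and its image is the convex domain
$$
1+2\operatorname{Re}y_1>2(\operatorname{Im}y_2)^2+\sum_{j\ge3}|y_j|^2 .\qquad∎
$$

In the Bergman normalization, the supremum requested in Problem 5 of [12] is therefore $1/\sqrt3$ when $n=2$. For $n\ge3$ the corollary determines the supremum of $N(F)$ over the convex mappings, but leaves that of $\|S_F\|$ open.
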